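\documentclass[a4paper,11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\PS}{\textup{\textsc{PSpace}}}
\newcommand{\ES}{\textup{\textsc{ExpSpace}}}
\newcommand{\RKA}{\mathrm{RKA}}
\newcommand{\F}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\id}{\mathsf I}
\newcommand{\lop}{\circlearrowleft}
\newcommand{\cv}{\smile}
\newcommand{\eq}{\mathsf{eq}}
\newcommand{\scc}{\mathsf{scc}}
\newcommand{\hop}{\mathsf{hop}}
\newcommand{\src}{\mathrm{src}}
\newcommand{\tgt}{\mathrm{tgt}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}

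\title{Relational Kleene Algebra with Connected Operators\\
is PSPACE-Complete or EXPSPACE-Hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nakamura proved that relational Kleene algebra with graph loop, converse,
top, tests, and nominals has a \PS-complete equational theory. We determine
which further operators can be added. For every finite set of connected
operators definable by regular queries, the extended theory is either
\PS-complete or \ES-hard, and one can decide which. This covers all
operators definable by Kleene allegory terms. There are exactly two maximal
classes on the \PS{} side, the \emph{rectangular} and the \emph{triangular}
operators. For instance, equivalence closure and strongly connected
components can be added, whereas symmetric closure cannot. For existential
positive first-order operators, the dichotomy holds without the
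connectedness assumption.

The upper bound rests on a decomposition theorem that covers all facts
crossing a cut by polynomially many rectangles. For an inequation, it
restricts only the right-hand side.
\end{abstract}

\section{Introduction}\label{sec:intro}

\emph{Relational Kleene algebra} (RKA) is the calculus of binary relations
under $0$, $\id$, union, composition, and star. Deciding its equations is
\PS-complete \cite{MS72}. Nakamura \cite[Theorems 1 and 2]{Nak26} showed
that the complexity does not change when one adds the \emph{graph loop}
$R^\lop=R\cap\id$ together with converse, top, tests, and nominals.

Other operators are more costly. Squaring $R\mapsto RR$ makes the problem
\ES-complete \cite{MS72}, and so does intersection \cite{BP17,Nak25}, unless
the intersection width is fixed \cite{Nak25}. Squaring shows that even a
definable operator matters, because expanding nested occurrences can enlarge
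a term exponentially. These results concern particular operators. We ask for
a classification.

We consider \emph{regular operators}, those defined from their arguments by
unions of conjunctive queries and transitive closures. They are the binary
regular queries of \cite{RRV17}. Such an operator is \emph{first-order} if
its definition has no transitive closure. It is \emph{connected} if it only
relates vertices in the same connected component of the graph formed by its
arguments. Every \emph{Kleene allegory term}, that is, every term over
$0,\id,+,;,{}^*,{}^\cv,\cap$, defines a connected regular operator. For a
set $\F$ of operators, $\RKA(\F)$ denotes RKA with graph loop, converse, and
the members of $\F$.

\paragraph{Contributions}
Take two copies of a structure, link them along a set $D$ of edges, and
collect the pairs that an operator $f$ relates from one copy to the other.
We call this relation $\partial_Df$. Roughly, $f$ is \emph{rectangular} if
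$D\mapsto\partial_Df$ preserves unions and rectangles. It is
\emph{triangular} if this map preserves unions and Ferrers relations, and a
weaker condition on rectangles holds. Definition~\ref{def:classes} has the
details.

\begin{theorem}\label{thm:main}
Let $\F$ be a finite set of connected regular operators. If all members of
$\F$ are rectangular, or all are triangular, then the equational theory of
$\RKA(\F)$ is \PS-complete, even with top, tests, and nominals. Otherwise it
is \ES-hard. Given the definitions of the operators, it is decidable which
case holds.
\end{theorem}

As $\PS\ne\ES$, this characterizes membership in \PS{} unconditionally. In
two situations we also remove connectedness. Put
\[
 \eq(R)=(R+R^\cv)^*,\qquad \scc(R)=R^*\cap(R^\cv)^*,\qquad
 \hop(R,S)=\eq(R)\,(\id+S)\,\eq(R).
\]

\begin{theorem}\label{thm:second}
Let $\F$ be a finite set of regular operators that consists of first-order
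operators or contains $\scc$. If all members of $\F$ are rectangular, then
the equational theory of $\RKA(\F)$ is \PS-complete, even with top, tests,
and nominals. Otherwise it is \ES-hard.
\end{theorem}

Both upper bounds are instances of the next theorem.

\begin{theorem}\label{thm:upper}
Fix $d\ge0$ and finite sets $\F\subseteq\F'$ of regular operators, where the
members of $\F$ are all rectangular or all triangular. Validity of $t\le s$
is in \PS{} for $\RKA(\F')$ terms with tests and nominals such that each
branch of the syntax tree of $s$ has at most $d$ occurrences of operators
from $\F'\setminus\F$. There is no restriction on $t$.
\end{theorem}

The case $\F=\emptyset$, $\F'=\{\top\}$, $d=1$ is the upper bound of
\cite{Nak26}. The case $\F'=\{\top,\cap\}$ contains the bound for fixed
intersection width of \cite{Nak25}, and combines it with unboundedly nested
loops. For familiar kinds of operators the criterion becomes explicit.

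\begin{corollary}\label{cor:explicit}
The following hold for the equational theory of $\RKA(\F)$.
\begin{enumerate}
\item It is \PS-complete for $\F=\{\eq,\scc\}$ and for $\F=\{\eq,\hop\}$. It
is \ES-hard for $\F=\{\scc,\hop\}$ and for $\F=\{R\mapsto R+R^\cv\}$.
\item Let $\F=\{f\}$, where $f$ is defined by a conjunctive query with free
variables $x,y$ that is a core. The theory is \PS-complete if the undirected
multigraph of the query has at most one simple path from $x$ to $y$ and no
argument labels two edges of that path. Otherwise it is \ES-hard.
\item Let $\F=\{f\}$, where $f$ is defined by a regular language $L$ over
its arguments. The theory is \PS-complete if $L$ is local, that is, if
$uav,u'av'\in L$ implies $uav'\in L$ for every letter $a$ and all words
$u,v,u',v'$. Otherwise it is \ES-hard.
\end{enumerate}
\end{corollary}

\paragraph{Related and future work}
The closest classification we know is Figueira's \cite{Fig20}, which
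separates \PS{} from \ES{} for containment of unions of conjunctive two-way
regular path queries by the bridgewidth of their graphs. Those queries are
not nested, and every finite set of graphs is on the easy side. We instead
fix finitely many operators and nest them freely, in the spirit of
Schaefer's theorem \cite{Sch78}.

From \cite{Nak25,Nak26} we take the idea of reading a counter-model of small
pathwidth as a string. The loop-automata of \cite{Nak26} keep one copy of
each subterm, whereas the definitions of $\eq$ and $\scc$ use their argument
twice. We therefore count rectangles, as in nondeterministic communication
complexity \cite{KN97}, instead of automaton states. Section~\ref{sec:auto}
adapts the crossing-sequence argument and the halving argument that bounds
elimination-tree height by width times a logarithm \cite{BGHK95}. The
encoding of tilings with binary addresses in Section~\ref{sec:lower} is
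standard; see, e.g., \cite{CDLV00}.

Three questions remain. We do not have a dichotomy for all finite sets of
regular operators: a set may contain a disconnected operator and fall
outside Theorem~\ref{thm:second}. Our lower bounds use loop and converse,
and we do not classify extensions of RKA without them. Finally, we prove
only hardness on the hard side. Membership in \ES{} follows from
\cite{Nak25} when each operator is a Kleene allegory term that uses each
argument once.

\paragraph{Organization}
Sections~\ref{sec:prelim} and~\ref{sec:rka} fix notation and the calculus.
Section~\ref{sec:classes} introduces the two classes.
Sections~\ref{sec:decomp} and~\ref{sec:auto} prove Theorem~\ref{thm:upper}.
Section~\ref{sec:lower} gives the lower bounds, and
Section~\ref{sec:together} derives the remaining statements above.

\section{Preliminaries}\label{sec:prelim}

\subsection{Binary relations}
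The \emph{row} of $x$ in a relation $R$ is $R(x)=\{y\mid(x,y)\in R\}$. A
\emph{rectangle} is a relation $X\times Y$. A relation $R$ \emph{spans a
rectangle in} $R'$ if $(x,y),(x',y')\in R$ implies $(x,y')\in R'$. A
relation $R$ is \emph{Ferrers} if its rows are linearly ordered by
inclusion. Equivalently, $(x,y),(x',y')\in R$ implies $(x,y')\in R$ or
$(x',y)\in R$. Rectangles and Ferrers relations are each closed under
converse and under $R\mapsto ARB$ for arbitrary relations $A,B$.

\subsection{Structures and blocks}
A \emph{structure} has a non-empty vertex set and a binary relation for each
symbol of a finite signature. An \emph{edge} is a triple $(Q,u,v)$ with
$(u,v)$ in the relation of $Q$. A \emph{block} is a triple $(Q,X,Y)$ with
$X\times Y$ contained in that relation. We treat a block as a set of edges
and omit $Q$ when it is clear. A \emph{chain} is a sequence of blocks
$X_i\times Y_i$ of one symbol with $X_1\subseteq X_2\subseteq\cdots$ and
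$Y_1\supseteq Y_2\supseteq\cdots$. Distances and connected components ignore
the directions of edges.

We use the Feferman--Vaught theorem for monadic second-order logic (MSO) in
the following form. Unary predicates are allowed here.

\begin{proposition}[see \cite{Mak04}]\label{prop:fv}
Fix a finite signature and finitely many MSO sentences about disjoint unions
$A\sqcup B$, with a predicate marking $A$. Structures can be divided into
finitely many \emph{types} so that the truth of each sentence in
$A\sqcup B$ depends only on the types of $A$ and $B$.
\end{proposition}

\section{Relational Kleene Algebra with Regular Operators}\label{sec:rka}

\paragraph{Operators}
A \emph{rule} has the form
$Q(x,y)\leftarrow P_1(z_1,z_1'),\dots,P_k(z_k,z_k')$ with $k\ge0$. Its
variables need not be distinct, and $x,y$ need not occur in the body. An
\emph{instance} of the rule in a structure is an assignment that satisfies
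the body. A structure is a \emph{model} of the rule if every instance
satisfies the head.

\begin{definition}\label{def:op}
A \emph{regular operator} $f$ with arguments $R_1,\dots,R_m$ is given by
further symbols $Q_1,\dots,Q_p$. Each $Q_j$ has either
\begin{itemize}
\item finitely many rules whose bodies use only
$R_1,\dots,R_m,Q_1,\dots,Q_{j-1}$, or
\item a rule $Q_j(x,y)\leftarrow P(x,y)$, with $P$ one of those symbols, and
the \emph{transitivity rule} $Q_j(x,y)\leftarrow Q_j(x,z),Q_j(z,y)$.
\end{itemize}
For a structure $G$ over $R_1,\dots,R_m$, the relation $f(G)$ is the value
of $Q_p$ in the least model that expands $G$.
\end{definition}

Each $Q_j$ is itself a regular operator. Regular operators are definable in
MSO. They are also \emph{preserved by homomorphisms}: a homomorphism
$G\to G'$ sends $f(G)$ into $f(G')$. We use this fact throughout.

\paragraph{Syntax and semantics}
Terms of $\RKA(\F)$ are built from \emph{letters} by the \emph{basic
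operators} $0,\id,+,;,{}^*,{}^\cv,{}^\lop$ and the members of $\F$. They are
written as trees, without sharing. Top is the nullary operator given by the
rule $Q(x,y)\leftarrow{}$ with empty body. In a structure $G$ over the
letters, $\sem{a}^G$ is the relation of $a$, and $\sem{f(u_1,\dots,u_m)}^G$
is $f$ applied to $\sem{u_1}^G,\dots,\sem{u_m}^G$.

A letter is a variable or, where these are allowed, a test literal or a
nominal. A structure is \emph{admissible} if each pair $b,\bar b$ of test
literals partitions the identity and each nominal denotes some
$\{(x,x)\}$. Boolean tests reduce to literals by De Morgan's laws. An
equation or inequation is \emph{valid} if it holds in all admissible
structures. Validity of equations and of inequations reduce to each other,
so we work with inequations.

\section{Rectangular and Triangular Operators}\label{sec:classes}

Let $G$ be a structure with vertex set $V$, and let $D,D'$ be sets of its
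edges. The structure $G[D,D']$ on $V\times\{0,1\}$ consists of two copies of
$G$, a $Q$-edge from $(u,0)$ to $(v,1)$ for each $(Q,u,v)\in D$, and a
$Q$-edge from $(u,1)$ to $(v,0)$ for each $(Q,u,v)\in D'$. Put
$G^D=G[D,D]$ and
\[
 \partial_Df=\{(x,y)\in V^2\mid((x,0),(y,1))\in f(G^D)\}.
\]
Define $\partial^+_Df$ and $\partial^-_Df$ in the same way from
$G[D,\emptyset]$ and $G[\emptyset,D]$. The inclusions of the copies and the
projection to $G$ are homomorphisms. Hence $f(G[D,D'])$ agrees with $f(G)$
inside each copy, and
\[
 \partial_\emptyset f\subseteq\partial^\pm_Df\subseteq\partial_Df\subseteq f(G).
\]
Swapping the copies is an automorphism of $G^D$. If $f$ is connected, then
$\partial_\emptyset f=\emptyset$. For a block $h$, a pair in $\partial_hf$
is \emph{two-way at $h$} if it lies in $\partial^+_hf\cap\partial^-_hf$, and
\emph{one-way at $h$} otherwise.

\begin{definition}\label{def:classes}
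Consider the following conditions on $f$, each required for all finite $G$.
\begin{description}
\item[(A)] $\partial_{D\cup D'}f=\partial_Df\cup\partial_{D'}f$ for all sets
$D,D'$ of edges.
\item[(R)] For each block $h$, the relation
$\partial_hf\setminus\partial_\emptyset f$ spans a rectangle in $\partial_hf$.
\item[(O)] For each block $h$, the pairs that are one-way at $h$ span a
rectangle in $\partial_hf$.
\item[(F)] For each $i$ and each Ferrers $D\subseteq R_i$, the relation
$\partial_Df$ is Ferrers.
\end{description}
We call $f$ \emph{rectangular} if it satisfies (A) and (R), and
\emph{triangular} if it satisfies (A), (O), and (F).
\end{definition}

Pairs in $\partial_\emptyset f$ are two-way, so (R) implies (O).

\begin{example}\label{ex:once}
A \emph{guard} is a regular operator whose values are contained in the
identity. Call $f$ \emph{read-once} if it is given by a finite automaton
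that walks on $G$, with transitions labelled by guards or by some $R_i$ or
$R_i^\cv$, where for each $i$ at most one transition is labelled $R_i$ or
$R_i^\cv$. The guards may use all arguments.

In a run from copy 0 to copy 1, choose a step from copy 0 to copy 1. Project
the earlier steps to copy 0 and the later ones to copy 1. The new run uses
one linking edge, so (A) holds. For $D\subseteq R_i$ we get
$\partial_Df=ADB$ or $\partial_Df=AD^\cv B$ with $A,B$ independent of $D$.
Thus $f$ is both rectangular and triangular. All basic operators are
read-once.
\end{example}

\begin{example}\label{ex:scc}
The relation $\partial_D\eq$ is the union of the squares $C^2$ of those
connected components $C$ that contain an edge of $D$. A Ferrers $D$ lies in
one component. So $\eq$ is rectangular and triangular.

The same description holds for $\scc$ with strongly connected components. If
a block has edges inside two such components, it joins them in both
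directions, so they coincide. Thus $\scc$ is rectangular. It is not
triangular: $R=D=\{(1,1),(1,2),(2,2)\}$ gives
$\partial_D\scc=\{(1,1),(2,2)\}$.
\end{example}

\begin{example}\label{ex:hop}
The operator $\hop$ satisfies (A) by the projection argument of
Example~\ref{ex:once}. For $D\subseteq S$ we have
$\partial_D\hop=\eq(R)\,D\,\eq(R)$. A non-empty Ferrers $D\subseteq R$ lies
in one $R$-component $C$. Then $\partial_D\hop$ consists of the pairs of
$\hop(R,S)$ with an end in $C$, and all of them lie in
$\partial^+_D\hop\cap\partial^-_D\hop$. The vertices of $C$ share one row,
which contains $C$, and every other row is $C$ or empty. So $\hop$ is
triangular. It is not rectangular: for $S=\{(1,2),(2,3)\}$ and
$R=D=\{(2,2)\}$, the relation $\partial_D\hop$ contains $(1,2)$ and $(2,3)$
but not $(1,3)$.

Symmetric closure is in neither class, since $R=D=\{(1,2)\}$ gives
$\{(1,2),(2,1)\}$.
\end{example}

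\begin{proposition}\label{prop:decide}
It is decidable whether a regular operator is rectangular, and whether it is
triangular.
\end{proposition}

\begin{proof}
For a symbol $Q$, let $Q^{01}$ and $Q^{10}$ be the parts of its value in
$G[D,D']$ that lead from copy 0 to copy 1 and back. They are regular
operators of $G$, $D$, and $D'$. Indeed, a non-recursive rule yields one
rule for each way of distributing its variables over the copies. If $Q$ is
the transitive closure of $P$, then $Q^{01}=P^*P^{01}P^*$ by projection, and
likewise for $Q^{10}$.

Under (A), each pair in $\partial_Df$ needs at most one edge of $D$. So it
suffices to test (F) on the sets
$D=(X\times Y)\cup(X\times Y')\cup(X'\times Y')$, all of which are Ferrers.
Now name the sets $D,D',X,Y,X',Y'$ of a condition by new symbols, using
self-loops for vertex sets. Enforce that the named edges belong to $R_i$ by
replacing $R_i$ with its union with them. Each condition then becomes a
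containment between regular queries with at most four free variables. For
example, (O) says that if $(x,y),(x',y')\in\partial_hf$, then one of these
pairs is in $\partial_h^+f\cap\partial_h^-f$ or $(x,y')\in\partial_hf$.
Containment of regular queries is decidable \cite{RRV17}.
\end{proof}

\section{Decomposition Theorem}\label{sec:decomp}

Fix $\F$, $\F'$, and $d$ as in Theorem~\ref{thm:upper}. By
Example~\ref{ex:once} we may assume that $\F$ contains the basic operators.
All constants and polynomials in this section and the next depend only on
these data. Let $r\ge3$ bound the number of variables and of body atoms in
each rule. Let $t\le s$ be an input of size $n$, and consider only its
letters and the complements of its test literals.

We turn $s$ into a set $\Pi_s$ of rules. Each occurrence $u$ of a subterm
has a symbol $Q_u$. If $u$ is a letter $a$, we add
$Q_u(x,y)\leftarrow a(x,y)$. If $u=f(u_1,\dots,u_m)$, we add the rules of
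$f$, with $Q_{u_i}$ in place of $R_i$ and with fresh \emph{auxiliary}
symbols $Q_{u,1},\dots,Q_{u,p}$. We also add the \emph{output rule}
$Q_u(x,y)\leftarrow Q_{u,p}(x,y)$. Let $G$ be a finite structure with vertex
set $V$, and let $\M$ be the least model of $\Pi_s$ that expands $G$. The
value of $Q_u$ in $\M$ is $\sem u^G$.

A \emph{split} of a rule is a 2-colouring of its variables in which the two
head variables have different colours. An atom \emph{crosses} if its
variables have different colours.

\begin{definition}\label{def:table}
Let $\HH$ be a set of blocks of $\M$. A \emph{$\kappa$-table} for $\HH$
assigns to each rule $\rho\in\Pi_s$ and each $K\subseteq\HH$ with $|K|\le r$
a set $T(\rho,K)\subseteq\HH$ of size at most $\kappa$, with the following
property. For every instance and every split of $\rho$, if each crossing
body atom is sent into a block of $K$, then the head is sent into a block of
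$T(\rho,K)$.
\end{definition}

The \emph{stars} of a vertex $z$ are the blocks $(a,\{z\},a(z))$ and
$(a,a^\cv(z),\{z\})$, for all letters $a$.

\begin{theorem}[Decomposition theorem]\label{thm:decomp}
There is a constant $\kappa$ such that, for every input and every finite
$G$, one can choose sets $\HH(S)$ of blocks of $\M$, for $S\subseteq V$, so
that:
\begin{enumerate}
\item $\HH(S)$ contains the stars of all $z\in S$, and
$\HH(S)\subseteq\HH(S')$ whenever $S\subseteq S'$;
\item $|\HH(S)|$ is bounded by a fixed polynomial in $n+|S|$;
\item $\HH(S)$ has a $\kappa$-table;
\item if $V=V_0\sqcup V_1$ and each edge of $G$ between $V_0$ and $V_1$ has
an end in $S$, then each edge of $\M$ between $V_0$ and $V_1$ lies in a
block of $\HH(S)$.
\end{enumerate}
\end{theorem}

\subsection*{Proof of Theorem~\ref{thm:decomp}}
We need two lemmas about a single operator on an arbitrary finite structure
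$G$. For a set or sequence $E$ of blocks, $\partial_E$ abbreviates
$\partial_{\bigcup E}$.

\begin{lemma}\label{lem:rect}
For each regular operator $f$ and each $w$ there is $\kappa_0$ such that
$\partial_Ef$ is a union of at most $\kappa_0$ rectangles whenever $E$
consists of at most $w$ blocks.
\end{lemma}

\begin{proof}
Expand $G$ by predicates for the sides of the blocks in $E$. The statement
$(x,y)\in\partial_Ef$ is an MSO sentence about the disjoint union of this
expansion with $x$ marked and this expansion with $y$ marked. Only finitely
many sentences occur. By Proposition~\ref{prop:fv}, $\partial_Ef$ is a union
of products of two classes of a partition of bounded size.
\end{proof}

\begin{lemma}\label{lem:chain}
For each triangular $f$ there is $\kappa_1$ with the following property. For
every non-empty chain $C$ in $G$ there is a chain $C'$ of at most
$|C|+\kappa_1$ rectangles in $f(G)$ such that each non-empty rectangle in
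$\partial_Cf$ lies in a member of $C'$.
\end{lemma}

\begin{proof}
The union $D$ of $C$ is Ferrers, so $Z=\partial_Df$ is Ferrers by (F). Let
$B_1\supsetneq\dots\supsetneq B_q$ be its non-empty rows, and put
$A_i=\{x\mid Z(x)\supseteq B_i\}$. The rectangles $A_i\times B_i$ form a
chain $C'$. A non-empty rectangle $A\times B\subseteq Z$ lies in the member
given by the smallest row $Z(x)$ with $x\in A$.

It remains to bound $q$. Choose $x_i$ with row $B_i$, and choose
$y_i\in B_i\setminus B_{i+1}$, where $B_{q+1}=\emptyset$. Then
\begin{equation}\label{eq:fool}
 \text{for $i\ne j$, the pairs $(x_i,y_j)$ and $(x_j,y_i)$ are not both in $Z$.}
\end{equation}
By (A), $(x_i,y_i)\in\partial_{h_i}f$ for some $h_i=X_i\times Y_i$ in $C$.
By (O) and \eqref{eq:fool}, the indices $i$ for which $(x_i,y_i)$ is one-way
at $h_i$ have distinct blocks. There are at most $|C|$ of them.

Apply Proposition~\ref{prop:fv} to two structures $(G,x,X,Y)$ and
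$(G,y,X',Y')$ and to two sentences. The first says that $f$ relates $x$ to
$y$ after adding the edges $X\times Y'$, with the symbol of $C$. The second
says the same for $X'\times Y$. Give each remaining index $i$ the types of
$(G,x_i,X_i,Y_i)$ and $(G,y_i,X_i,Y_i)$.

Suppose that two remaining indices $i\ne j$ get the same two types. Name
them so that $Y_j\subseteq Y_i$; then $X_i\times Y_j\subseteq D$. We have
$(x_i,y_i)\in\partial^+_{h_i}f$. Replacing the second structure by
$(G,y_j,X_j,Y_j)$ gives
$(x_i,y_j)\in\partial^+_{X_i\times Y_j}f\subseteq Z$. We also have
$(x_i,y_i)\in\partial^-_{h_i}f$. Replacing the first structure by
$(G,x_j,X_j,Y_j)$ gives
$(x_j,y_i)\in\partial^-_{X_i\times Y_j}f\subseteq Z$. This contradicts
\eqref{eq:fool}. So the number of remaining indices is at most the number of
pairs of types.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decomp}]
Let $w$ be the largest value of $r^p$ over our finitely many operators.
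Choose $\kappa_0$ by Lemma~\ref{lem:rect} for all symbols of their
definitions, and $\kappa_1$ by Lemma~\ref{lem:chain} for the triangular
operators.

\emph{Construction.} For each occurrence $u$ we build a list $\HH_u(S)$ of
chains with symbol $Q_u$. A block that is not explicitly put in a chain
forms a chain by itself, and empty chains are dropped. If $u$ is a letter
$a$, take the $a$-stars of the vertices in $S$ and relabel them with $Q_u$.

Let $u=f(u_1,\dots,u_m)$, and let $G_u$ be the structure on $V$ with
$R_i=\sem{u_i}^G$. Here $\partial$ refers to $G_u$. The blocks in the lists
$\HH_{u_i}(S)$ are the \emph{input blocks}. For each $j$ and each set $E$ of
at most $r^j$ input blocks, choose at most $\kappa_0$ blocks with symbol
$Q_{u,j}$ whose union is $\partial_EQ_j$. We call them \emph{auxiliary
blocks} with \emph{origin} $E$. An input block $h$ has origin $\{h\}$.

If $f\notin\F$, then $\HH_u(S)$ consists of the blocks of $Q_{u,p}$,
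relabelled. If $f\in\F$, it consists of at most $\kappa_0$ blocks with union
$\partial_\emptyset f$, together with
\begin{itemize}
\item in the rectangular case, for each input block $h$, the least rectangle
containing $\partial_hf\setminus\partial_\emptyset f$, which is a block by (R);
\item in the triangular case, for each input chain $C$, the chain $C'$ of
Lemma~\ref{lem:chain}.
\end{itemize}
In both cases $\partial_hf\setminus\partial_\emptyset f$ is covered by at
most $\kappa_0$ blocks of $\HH_u(S)$. In the triangular case this uses
Lemma~\ref{lem:rect}. Let $\HH(S)$ consist of the stars of the vertices in
$S$, the auxiliary blocks, and the blocks of all $\HH_u(S)$.

\emph{Item 1.} We fix the choices for each $(u,j,E)$ and each $(u,C)$
independently of $S$. Enlarging $S$ then only adds chains and auxiliary
blocks.

\emph{Item 2.} Let $\mu_u$ be the number of chains in $\HH_u(S)$ and
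$\lambda_u\ge\mu_u$ their total length. For a letter, $\lambda_u\le2|S|$. An
auxiliary symbol of $u$ has at most $\kappa_0(1+\sum_i\lambda_{u_i})^w$
blocks, and this also bounds $\lambda_u$ if $f\notin\F$. If $f\in\F$, then
\[
 \mu_u\le\kappa_0+\sum_i\mu_{u_i},\qquad
 \lambda_u\le\kappa_0+\sum_i(\lambda_{u_i}+\kappa_1\mu_{u_i}).
\]
Suppose $u$ is built by operators of $\F$ from subterms with
$\lambda\le\Lambda$. Summing over its syntax tree gives
$\mu_u\le n(\Lambda+\kappa_0)$ and then
$\lambda_u\le(n+\kappa_1n^2)(\Lambda+\kappa_0)$. Induction on the number of
operators outside $\F$ on a branch, which is at most $d$, gives a polynomial
bound.

\emph{Item 3.} Discard from $K$ the blocks whose symbol is not in the body
of $\rho$. For the rule of a letter, take the relabelled stars in $K$.

Let $\rho$ be a non-recursive rule with head $Q_{u,j}$. The union $E$ of the
origins of the blocks in $K$ has size at most $r\cdot r^{j-1}$. Take the
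blocks of $Q_{u,j}$ with origin $E$. To check this choice, let $\nu$ be an
instance and $\chi$ a split as in Definition~\ref{def:table}. The assignment
$z\mapsto(\nu(z),\chi(z))$ satisfies the body in the least model over
$G_u^E$. The non-crossing atoms hold inside the copies. The crossing atoms
hold by the definition of origins and the symmetry of $G_u^E$. So the head
holds there, which means that $\nu$ sends it into $\partial_EQ_j$.

In a split of the transitivity rule, exactly one body atom crosses. The same
argument applies with $E$ the origin of the block containing that atom. So
take all blocks of $Q_{u,j}$ that share an origin with a block in $K$.

For the output rule, the head is sent into $\partial_Ef$, where $E$ is the
origin of a block in $K$. If $f\notin\F$, take the relabelled blocks in $K$.
If $f\in\F$, then (A) gives
$\partial_Ef=\partial_\emptyset f\cup\bigcup_{h\in E}\partial_hf$, which is
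covered by at most $(w+1)\kappa_0$ blocks of $\HH_u(S)$. Thus
$\kappa=r(w+1)\kappa_0$ suffices.

\emph{Item 4.} Use induction on the derivation of the edge. Edges of $G$ are
covered by stars. For a derived edge, split the last rule according to $V_0$
and $V_1$. Cover its crossing atoms by the induction hypothesis and apply
the table.
\end{proof}

\section{Automata Construction}\label{sec:auto}

We generate candidate counter-models one vertex at a time, bound their size,
and then check with string automata that $s$ fails. The sets $\HH(S)$ are
never computed. They only show that suitable guesses exist.

\subsection{Generating the left-hand side}
The \emph{generator} is a nondeterministic machine with registers for
vertices. A vertex is \emph{live} while it is in a register, and distinct
registers hold distinct vertices. The machine can create a vertex, output an
edge between live vertices, or release a vertex for good. On creating a
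vertex it guesses which test literals hold there, stores this information,
and outputs the corresponding self-loops.

It first creates two \emph{ports} $x_0,y_0$ and a vertex with the required
self-loop for each nominal, guessing which of these vertices coincide. They
are never released. It then processes the goal $Q_t(x_0,y_0)$ using $\Pi_t$:
\begin{itemize}
\item For a variable $a$, the goal $a(x,y)$ outputs an edge. For a test
literal or a nominal, the goal is checked against the stored information.
\item For a symbol with non-recursive rules, it guesses a rule whose head
matches the goal. It binds the other variables to live or new vertices and
processes the body atoms in turn.
\item For the transitive closure of $P$, it guesses a path one live or new
vertex at a time and processes the goal $P$ for each step. It keeps only the
ends of the path and the current step.
\end{itemize}
Other vertices are released once no pending goal mentions them. The
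recursion has depth $O(n)$, so $k=O(n)$ registers suffice. A
\emph{configuration} consists of the control stack and the information
stored with the registers, without the identities of the vertices. It has
polynomial size. A complete run with output $G$ is \emph{refuting} if
$(x_0,y_0)\notin\sem s^G$.

\begin{lemma}\label{lem:gen}
The inequation $t\le s$ is invalid if and only if there is a refuting run.
\end{lemma}

\begin{proof}
The output $G$ of a complete run is admissible and satisfies
$(x_0,y_0)\in\sem t^G$. Conversely, let
$(x,y)\in\sem t^{G'}\setminus\sem s^{G'}$ with $G'$ admissible. Follow a
derivation of $Q_t(x,y)$ over $G'$, creating a vertex exactly when the
required vertex of $G'$ has no live representative. The output maps
homomorphically to $G'$, with the ports going to $x$ and $y$. So the run is
refuting.
\end{proof}

\subsection{Exponential model property}

\begin{lemma}\label{lem:small}
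There is a polynomial $L=L(n)$ such that a shortest refuting run, if one
exists, creates at most $2^L$ vertices.
\end{lemma}

\begin{proof}
Let $G$ be the output of a shortest refuting run, and let $\M$ be as in
Section~\ref{sec:decomp}. For each moment after the initial phase, let $S$
be the set of live vertices. Enumerate $\HH(S)$ as
$X_1\times Y_1,\dots,X_q\times Y_q$ and fix a table $T$ for it. The
\emph{description} of the moment consists of:
\begin{enumerate}
\item the configuration and the edges of $G$ within $S$, in terms of registers;
\item the number $q$, the symbol of each block, the indices of the stars of
each register, and $T$ in terms of indices;
\item for each rule, each set $U$ of its variables, and each set $J$ of at
most $r+\kappa$ indices, the set of $J$-patterns of those assignments
$\nu\colon U\to V$ that satisfy in $\M$ all body atoms within $U$.
\end{enumerate}
The \emph{$J$-pattern} of $\nu$ records, for $z\in U$ and $j\in J$, whether
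$\nu(z)\in X_j$ and whether $\nu(z)\in Y_j$. Since $r$ and $\kappa$ are
constants, descriptions have polynomial size. It suffices to show that no
two moments have the same description.

Suppose two do, with blocks $X_j\times Y_j$ at the earlier moment and
$X'_j\times Y'_j$ at the later one. Let $\N$ consist of two copies of $\M$
and, for each $j$, the edges
\[
 (X_j\times\{0\})\times(Y'_j\times\{1\})\quad\text{and}\quad
 (X'_j\times\{1\})\times(Y_j\times\{0\})
\]
with the symbol of the $j$th block.

We claim that $\N$ is a model of $\Pi_s$. Take an instance of a rule $\rho$
with head $Q(x,y)$. By symmetry, assume that $x$ is sent to copy 0. For each
body atom sent between the copies, choose an index that provides its edge,
and let $K$ be the set of these indices. Put $J=K\cup T(\rho,K)$, and let
$U$ be the set of variables sent to copy 1. By item 3, we can reassign $U$
into copy 0 so that the atoms within $U$ still hold and the new $J$-pattern
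for the unprimed blocks equals the old one for the primed blocks. The result
is an instance in $\M$ in which every atom between $U$ and its complement
lies in a block of $K$. If $y\notin U$, the head holds in copy 0 because
$\M$ is a model. If $y\in U$, the new head lies in $X_j\times Y_j$ for some
$j\in T(\rho,K)$. The old value of $y$ is then in $Y'_j$, so the old head is
an edge of $\N$. This proves the claim.

Delete the part of the run between the two moments. This leaves a shorter
complete run. Map the vertices it creates before the deletion to copy 0, and
the others to copy 1. This is a homomorphism to $\N$. Indeed, an edge output
after the deletion joins two later vertices, or a later vertex and a
register of that moment, or two such registers. It is preserved by copy 1,
by the stars in item 2, or by item 1, respectively. The ports go to copy 0,
where $Q_s(x_0,y_0)$ fails. So the shorter run is refuting, a contradiction.
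\end{proof}

\subsection{Certificates on dyadic intervals}
Number the vertices of an output $0,1,\dots$ in order of creation, below
$2^L$. An \emph{interval of level $j$}, for $0\le j\le L$, is a set
$[i2^j,(i+1)2^j)$. For $j\ge1$, its \emph{midpoint} is the first number of
its right half. The two \emph{sides} of a midpoint are the set of all
smaller numbers and its complement. Let $W\ge1$ be a polynomial bound on
$|\HH(S)|$ for $|S|\le kL$. A \emph{name} is a triple $(Q,j,i)$ of a letter
or a symbol of $\Pi_s$, a level, and a number $1\le i\le W$.

A \emph{certificate} gives each vertex $x$ two sets $\src(x)$ and $\tgt(x)$
of names. It also gives each interval $I$ whose midpoint is a vertex a map
$T_I$. This map sends a rule and a set of at most $r$ names to a set of at
most $\kappa$ names of the level of $I$. The name $(Q,j,i)$ \emph{witnesses}
the edge $(Q,x,y)$ if it belongs to $\src(x)\cap\tgt(y)$ and $x,y$ lie in
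one interval of level $j$. The certificate is \emph{correct} if the
following hold.
\begin{description}
\item[(C1)] Every output edge has a witness, and $(Q_s,x_0,y_0)$ has none.
\item[(C2)] Take a rule $\rho$, an assignment, and a witness for each body
atom, and let the head be sent to $(Q,x,y)$. If $x=y$, then $(Q,0,1)$
witnesses it. Otherwise, let $I$ be the least interval containing $x$ and
$y$. Let $K$ consist of the chosen witnesses of the atoms whose ends are on
different sides of the midpoint of $I$. Then a name in $T_I(\rho,K)$
witnesses $(Q,x,y)$.
\end{description}

\begin{lemma}\label{lem:cert}
A complete run with at most $2^L$ vertices is refuting if and only if it has
a correct certificate.
\end{lemma}

\begin{proof}
The witnessed edges of a correct certificate form a model of $\Pi_s$ that
contains the output and omits $(Q_s,x_0,y_0)$. So the run is refuting.

Conversely, take a refuting run. For an interval $I$ of level $j\ge1$, let
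$S_I$ consist of the vertices that are live just before the creation of the
midpoint of some interval containing $I$, including $I$ itself. Then
$|S_I|\le kL$. Enumerate $\HH(S_I)$. If its $i$th block is $(Q,X,Y)$, put
$(Q,j,i)$ into $\src(x)$ for $x\in X\cap I$ and into $\tgt(y)$ for
$y\in Y\cap I$. Put $(Q,0,1)$ into both sets of $x$ if $(Q,x,x)$ is an edge
of $\M$.

Every witnessed edge is an edge of $\M$. Every edge of $\M$ is also
witnessed. This is clear for self-loops. For $x\ne y$, let $I$ be the least
interval containing both. Each output edge across the midpoint of $I$ has
its earlier end in $S_I$, so item 4 of Theorem~\ref{thm:decomp} gives a
witness. This proves (C1) and the case $x=y$ of (C2).

A witness of an edge across the midpoint of $I$ comes from an interval that
meets both sides of this midpoint, hence from an interval $I'\supseteq I$.
Its level determines $I'$, and it names a block of
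$\HH(S_{I'})\subseteq\HH(S_I)$. Define $T_I$ by translating such names into
blocks, applying a table for $\HH(S_I)$, and naming the results at the level
of $I$. Its other values are empty. Splitting rules by the sides of the
midpoint gives the rest of (C2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
By Savitch's theorem and Lemmas~\ref{lem:gen}--\ref{lem:cert}, it suffices
to guess a run and a correct certificate in polynomial space. On creating a
vertex $x$, guess a \emph{character} that holds its number, $\src(x)$,
$\tgt(x)$, and, if $x>0$, the map $T_I$ for the unique interval with
midpoint $x$. Characters have polynomial size. We keep those of the live
vertices, which is enough to check (C1).

A violation of (C2) involves at most $r+1$ positions of the string of
characters, namely the assigned vertices and the midpoint. Its \emph{scheme}
specifies the rule, the witnesses, and the order and equalities among these
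positions. If $x\ne y$, it also specifies the level of $I$ and the set
$T_I(\rho,K)$. Finally, for each candidate witness with the symbol of the
head, it specifies whether this name is missing from $\src(x)$ or from
$\tgt(y)$. There are polynomially many schemes, because $r$ and $\kappa$ are
constants.

For a fixed scheme, each remaining requirement is of one of two kinds.
Either it concerns the character at one chosen position, or it says that two
chosen positions $z\le z'$ share an interval of a given level $j$. The
latter means that no number in $(z,z']$ is a multiple of $2^j$. So a
nondeterministic string automaton with at most $r+2$ states, which counts
the positions chosen so far, recognizes the violations with this scheme. Its
transitions on a given character can be computed in polynomial time. We
maintain the reachable states of all these automata. We accept if the run is
complete, (C1) holds, and none of them accepts.
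\end{proof}

\section{Lower Bounds}\label{sec:lower}

\subsection{Encoding tilings}
An instance of \emph{exponential corridor tiling} consists of a finite set
of tiles, horizontal and vertical compatibility relations, two tiles
$\tau_{\rm in},\tau_{\rm fin}$, and $n$ in unary. It asks for a compatible
tiling with $2^n$ columns and any positive number of rows, whose first tile
is $\tau_{\rm in}$ and whose last is $\tau_{\rm fin}$. The problem is
\ES-complete; see \cite{vEB97,CDLV00}.

Fix a finite set $U$, large enough to contain the vertices of the fixed
structures used below. A \emph{board} is a directed path of \emph{cells},
divided into non-empty rows of parities $0,1,0,\dots$. Edges within a row
have label $e$, and the edge leaving a row of parity $k$ has label $e_k$. A
cell in such a row has self-loops labelled by $p_k$, by one tile, and by one
of $b_{i,0},b_{i,1}$ for each $1\le i\le n$. These last labels give its
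\emph{address}. For each $v\in U$, a cell $c$ also has an $a_v$-edge to a
vertex $(v,c)$ of its own. All labels are ordinary variables. Put
\begin{align*}
 \mathit{cell}_k&=p_k^\lop\Bigl(\sum_\tau\tau^\lop\Bigr)
   \prod_{i=1}^n(b_{i,0}^\lop+b_{i,1}^\lop)\prod_{v\in U}(a_va_v^\cv)^\lop,
 \qquad \mathit{row}_k=\mathit{cell}_k\,(e\,\mathit{cell}_k)^*,\\
 t&=\mathit{row}_0\,(e_0\,\mathit{row}_1\,e_1\,\mathit{row}_0)^*\,
   (\id+e_0\,\mathit{row}_1).
\end{align*}
The term $t$ relates $x$ to $y$ in a structure exactly when some board maps
homomorphically into it with its first and last cells going to $x$ and $y$.
So $t\le s$ is valid exactly when $s$ relates the first cell to the last in
every board.

For $k\in\{0,1\}$, let $E^k_0$ be the equivalence on cells defined by
$(e+e^\cv+e_k+e_k^\cv)^*$. It joins each row of parity $k$ with the next
row. Let $E^k_i$ refine it by equality of the first $i$ address bits. From
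now on, we identify a term with its value restricted to the cells of a
board.

\begin{lemma}\label{lem:tiling}
Suppose that $\RKA(\F)$ terms $P_0,P_1$ with $P_k\cap P_k^\cv=E^k_n$ on all
boards can be computed in time polynomial in $n$. Then the equational theory
of $\RKA(\F)$ is \ES-hard.
\end{lemma}

\begin{proof}
Put $\bar e=e_0+e_1$ and $N=(e+\bar e)^*$. Let $s$ be the sum of the
following terms, over all $i$, $j<i$, and $\beta,k\in\{0,1\}$:
\begin{itemize}
\item $(\id+N\bar e)\,b_{i,1}N$, \ $Nb_{i,0}\,(\id+\bar eN)$, \ and \
$Nb_{1,1}\cdots b_{n,1}\,eN$;
\item $Nb_{1,1}\cdots b_{i-1,1}\,b_{i,\beta}\,e\,b_{i,\beta}N$ \ and \
$Nb_{j,0}\,b_{i,\beta}\,e\,b_{i,1-\beta}N$;
\item $\tau N$ for $\tau\ne\tau_{\rm in}$, \ $N\tau$ for
$\tau\ne\tau_{\rm fin}$, \ and \ $N\tau e\tau'N$ for horizontally
incompatible $\tau,\tau'$;
\item $N(p_k\,\tau\,P_k\,p_{1-k}\,\tau'P_k)^\lop N$ for vertically
incompatible $\tau,\tau'$.
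\end{itemize}
The first two lines detect a row whose addresses are not $0,\dots,2^n-1$ in
order. The third detects a wrong first or last tile or a horizontal
conflict. The last detects incompatible tiles at equal addresses in
consecutive rows. Hence $t\le s$ is valid exactly when there is no tiling.
\end{proof}

\subsection{Comparing one more bit}
Fix $k$ and write $E_i$ for $E^k_i$. We pass from $i$ bits to $i+1$ bits by
a context of constant size with a single hole, so that $n$ steps give a term
of linear size. Write $\beta(c)$ for bit $i+1$ of a cell $c$, and $b_\beta$
for $b_{i+1,\beta}$. The term $B=\sum_\beta b_\beta(N+N^\cv)b_\beta$ defines
equality of this bit, and $E_{i+1}=E_i\cap B$.

A \emph{gadget} $\Gamma$ consists of an operator $f$, a finite structure $G$
with vertices in $U$, and an argument $R_j$, together with a block
$h_\beta=X_\beta\times Y_\beta\subseteq R_j$ and a pair
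$(x_\beta,y_\beta)\in\partial_{h_\beta}f$ for each $\beta\in\{0,1\}$. For a
term $P$, put
\[
 \Gamma[P]=\Bigl(\sum_\beta b_\beta a_{x_\beta}\Bigr)\,f(A_1,\dots,A_m)\,
           \Bigl(\sum_\beta a_{y_\beta}^\cv b_\beta\Bigr).
\]
Here $A_l=\sum_{(u,v)\in R_l}a_u^\cv a_v$, except that $A_j$ has the extra
summand
\[
 \Bigl(\sum_\beta\sum_{u\in X_\beta}a_u^\cv b_\beta\Bigr)\,P\,
 \Bigl(\sum_\beta\sum_{v\in Y_\beta}b_\beta a_v\Bigr).
\]
Up to isolated vertices, which do not affect $f$ on the other vertices, the
$A_l$ define the following structure $H$. It has a copy $G\times\{c\}$ for
each cell $c$, and for each $(c,c')\in P$ all $R_j$-edges from
$X_{\beta(c)}\times\{c\}$ to $Y_{\beta(c')}\times\{c'\}$. The term
$\Gamma[P]$ relates $c$ to $c'$ exactly when $f(H)$ relates
$(x_{\beta(c)},c)$ to $(y_{\beta(c')},c')$.

\begin{lemma}\label{lem:gadget}
We have $P\cap P^\cv\cap B\subseteq\Gamma[P]$. Moreover, let
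$D\subseteq R_j$ contain $X_{\beta(c)}\times Y_{\beta(c')}$ for all
$(c,c')\in P$. For $(c,c')\in\Gamma[P]$, put
$\pi=(x_{\beta(c)},y_{\beta(c')})$. Then:
\begin{enumerate}
\item[(a)] if $c\ne c'$, then $\pi\in\partial_Df$;
\item[(b)] if $P$ is contained in an equivalence that does not relate $c$ to
$c'$, then $\pi\in\partial_\emptyset f$;
\item[(c)] if $P$ is a preorder, then $(c,c')\notin P$ implies
$\pi\in\partial^-_Df$, and $(c',c)\notin P$ implies $\pi\in\partial^+_Df$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $(c,c')\in P\cap P^\cv$ and both cells have bit $\beta$, sending the two
copies to $c$ and $c'$ is a homomorphism $G^{h_\beta}\to H$. This gives the
first claim.

Any colouring of the cells with $c\mapsto0$ and $c'\mapsto1$ induces a
homomorphism $H\to G^D$, which proves (a). For (b), give colour 0 exactly to
the class of $c$. The image then lies in $G^\emptyset$. For (c), give colour
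0 exactly to $P(c)$, so that the image lies in $G[\emptyset,D]$; or give
colour 1 exactly to $P(c')$, so that it lies in $G[D,\emptyset]$.
\end{proof}

\begin{proposition}\label{prop:hard}
The equational theory of $\RKA(\F)$ is \ES-hard in each of these cases:
\begin{enumerate}
\item some $f\in\F$ violates \textup{(A)};
\item some $f\in\F$ violates \textup{(O)};
\item some $f\in\F$ violates \textup{(R)}, and $\scc\in\F$;
\item some connected $f\in\F$ violates \textup{(R)}, and some connected
$g\in\F$ violates \textup{(F)}.
\end{enumerate}
\end{proposition}

\begin{proof}
In each case we give the context for one step. Starting from $E_0$, we then
apply Lemma~\ref{lem:tiling}.

\emph{Case 1.} There are $G$, a pair $(x,y)$, and a minimal set $D$ with
$(x,y)\in\partial_Df$ such that $|D|\ge2$; otherwise (A) would hold. Choose
$\varepsilon\in D$. By minimality, $(x,y)$ is in neither
$\partial_{\{\varepsilon\}}f$ nor $\partial_{D\setminus\{\varepsilon\}}f$.
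Use $a_x\,f(A_1,\dots,A_m)\,a_y^\cv$, where $A_l$ is
$\sum_{(u,v)\in R_l}a_u^\cv a_v$ with one more summand for each edge
$(R_l,u,v)\in D$. That summand is $a_u^\cv E_ia_v$ for $\varepsilon$, and
$a_u^\cv Ba_v$ for the other edges.

If $(c,c')\in E_{i+1}$, then $G^D$ maps into the structure defined by the
$A_l$, with its copies going to $c$ and $c'$. If $(c,c')\notin E_i$,
separating the $E_i$-class of $c$ from the other cells maps this structure
into $G^{D\setminus\{\varepsilon\}}$. If $(c,c')\notin B$, separating the
cells by their bit maps it into $G^{\{\varepsilon\}}$. So the term defines
$E_{i+1}$.

\emph{Case 2.} Take a gadget with $h_0=h_1=D=h$ in which both pairs are
one-way at $h$ and $(x_1,y_0)\notin\partial_hf$. Let $P$ be a preorder with
$P\cap P^\cv=E_i$. We claim that the preorder $P'=\Gamma[P]^*$ satisfies
$P'\cap(P')^\cv=E_{i+1}$. Lemma~\ref{lem:gadget} gives
$E_{i+1}\subseteq\Gamma[P]$. By (a), no pair of $\Gamma[P]$ leads from bit 1
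to bit 0, so all cells on a $\Gamma[P]$-cycle have the same bit $\beta$. The
pair $(x_\beta,y_\beta)$ is outside $\partial_h^-f$ or outside
$\partial_h^+f$. By (c), the steps of the cycle then all lie in $P$ or all
lie in $P^\cv$. So the cycle stays in one class of $E_i$, which proves the
claim.

\emph{Case 3.} Take a gadget with $h_0=h_1=D=h$ in which neither pair is in
$\partial_\emptyset f$ and $(x_1,y_0)\notin\partial_hf$. As before,
$E_{i+1}\subseteq\Gamma[E_i]$ and every cycle has a constant bit. By (b), a
cycle stays in one class of $E_i$. Hence $\scc(\Gamma[E_i])=E_{i+1}$.

\emph{Case 4.} Let $P=\Gamma[E_i]$ for the gadget of Case 3. Since
$\partial_\emptyset f=\emptyset$, we have $E_{i+1}\subseteq P\subseteq E_i$,
and no pair of $P$ leads from bit 1 to bit 0. By Case 1 we may assume that
$g$ satisfies (A). Take a structure, a Ferrers $D$, and pairs
$(x'_0,y'_0),(x'_1,y'_1)\in\partial_Dg$ such that neither $(x'_0,y'_1)$ nor
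$(x'_1,y'_0)$ is in $\partial_Dg$. By (A) and connectedness,
$(x'_\beta,y'_\beta)\in\partial_{h'_\beta}g$ for a single edge
$h'_\beta=\{(u_\beta,v_\beta)\}\subseteq D$. As $D$ is Ferrers, we can
number the pairs so that $(u_0,v_1)\in D$. These data form a gadget
$\Gamma'$, and $D$ satisfies the hypothesis of Lemma~\ref{lem:gadget} for
$P$. The lemma gives $E_{i+1}\subseteq\Gamma'[P]$, its part (a) gives
$\Gamma'[P]\subseteq B$, and its part (b) gives $\Gamma'[P]\subseteq E_i$.
So $\Gamma'[\Gamma[E_i]]=E_{i+1}$.
\end{proof}

\subsection{First-order operators}

\begin{lemma}\label{lem:fo}
A first-order operator satisfying \textup{(A)} and \textup{(O)} is rectangular.
\end{lemma}

\begin{proof}
It suffices to show that every two-way pair is in $\partial_\emptyset f$.
Suppose that $(x,y)\notin\partial_\emptyset f$ is two-way at
$X\times Y\subseteq R_j$ in $G$. For a finite digraph $P$, let $G\otimes P$
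have a copy of $G$ for each node and, for each arc $(c,c')$, all $R_j$-edges
from $X\times\{c\}$ to $Y\times\{c'\}$. Call $(P,c,c')$ \emph{good} if
$f(G\otimes P)$ relates $(x,c)$ to $(y,c')$.

The operator $f$ is a finite union of conjunctive queries. A query that
witnesses a good triple has its two free variables in one component, since
otherwise projecting the match to $G$ would give
$(x,y)\in\partial_\emptyset f$. So the distance from $c$ to $c'$ in good
triples has a finite maximum $\delta$. A single arc in either direction is
good, so $\delta\ge1$.

Take good triples $(P_\beta,c_\beta,c'_\beta)$ of distance $\delta$ on
disjoint digraphs, for $\beta=0,1$. If $\delta=1$, take the single arcs
$c_0\to c'_0$ and $c'_1\to c_1$. Put
$\pi_\beta=((x,c_\beta),(y,c'_\beta))$, $k_0=0$, and $k_1=\delta-1$. Colour
the nodes of $P_\beta$ according to whether their distance from $c_\beta$
exceeds $k_\beta$. This maps $G\otimes P_\beta$ into
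$(G\otimes P_\beta)^D$, where $D$ is the set of edges between the colours.
By (A), $\pi_\beta\in\partial_{h_\beta}f$ for the block $h_\beta$ of a
single arc $\alpha_\beta$ between the colours. Its ends $n_\beta$ and
$m_\beta$ are at distances $k_\beta$ and $k_\beta+1$ from $c_\beta$. Their
distances from $c'_\beta$ are thus at least $\delta-k_\beta$ and
$\delta-k_\beta-1$.

Form $P$ from $P_0\sqcup P_1$ by adding arcs from the tail of each
$\alpha_\beta$ to the head of the other. The four arcs give a block $h$ of
$H=G\otimes P$, and $\pi_0,\pi_1\in\partial_hf$. Both $H[h,\emptyset]$ and
$H[\emptyset,h]$ have the form $G\otimes P'$, with $P'$ made of two linked
copies of $P$. By the distances above, a walk of length at most $\delta$
from $(c_\beta,0)$ to $(c'_\beta,1)$ needs an arc between $(n_\beta,0)$ and
$(m_\beta,1)$. Only one of the two digraphs $P'$ has such an arc. So
$\pi_0$ and $\pi_1$ are one-way at $h$, and (O) makes $(P,c_1,c'_0)$ good.

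However, the distance from $c_1$ to $c'_0$ is at least $2\delta-1$, which
exceeds $\delta$ if $\delta\ge2$. If $\delta=1$, both nodes are heads of
arcs, and their distance is 2. This contradicts the choice of $\delta$.
\end{proof}

\section{Putting It All Together}\label{sec:together}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:second}]
The upper bounds are Theorem~\ref{thm:upper} with $\F'=\F\cup\{\top\}$ and
$d=1$. Hardness for \PS{} is inherited from RKA \cite{MS72}, and
Proposition~\ref{prop:decide} decides the criterion.

For Theorem~\ref{thm:main}, let $f\in\F$ be non-rectangular and $g\in\F$
non-triangular. Unless Case 1 or 2 of Proposition~\ref{prop:hard} applies,
$f$ violates (R) and $g$ violates (F), which is Case 4. For
Theorem~\ref{thm:second}, let $f\in\F$ be non-rectangular. If $\scc\in\F$,
then Case 1 or 3 applies. If $f$ is first-order, then Case 1 or 2 applies by
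Lemma~\ref{lem:fo}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:explicit}]
Item 1 follows from Theorem~\ref{thm:main} and Examples~\ref{ex:scc}
and~\ref{ex:hop}.

For item 2, view the query as a structure $C$. Being a core means that every
endomorphism fixing $x$ and $y$ is an automorphism. By
Theorem~\ref{thm:second}, we must show that the stated condition
characterizes rectangularity. If no path joins $x$ and $y$, then
$\partial_\emptyset f=f(G)$ for all $G$, so $f$ is rectangular. If there is
exactly one simple path and its labels are distinct, the rest of $C$ gives
guards at its vertices, so $f$ is read-once.

Conversely, let $f$ be rectangular, and let $x\ne y$ be joined by a path, so
that $f$ is connected. In $G=C$, the edge set $D$ of any cut between $x$ and
$y$ satisfies $(x,y)\in\partial_Df$. By (A), for some $\varepsilon\in D$
there is a homomorphism $C\to C^{\{\varepsilon\}}$ with $x\mapsto(x,0)$ and
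$y\mapsto(y,1)$. Its composite with the projection is an automorphism, so we
may take it to be of the form $v\mapsto(v,\chi(v))$. Only $\varepsilon$ can
join vertices of different colours $\chi$, so $\varepsilon$ alone separates
$x$ from $y$. Such separating edges meet every cut between $x$ and $y$, so
they contain a path from $x$ to $y$. Every path from $x$ to $y$ uses all of
them, so this is the only simple one. Let $\ell$ be its length, and suppose
its $i$th and $j$th edges have the same label, with $i<j$. Take two copies
of $C$, and complete the $i$th edge of the first and the $j$th edge of the
second to a block. By (R), $f$ relates $x$ in the second copy to $y$ in the
first. Their distance is at least $(j-1)+1+(\ell-i)>\ell$, which is
impossible.

For item 3, a local language is determined by its first letters, its last
letters, its factors of length two, and whether it contains the empty word.
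So it has an automaton with silent transitions and at most one transition
for each letter, and $f$ is read-once. Otherwise, let $uav,u'av'\in L$ and
$uav'\notin L$. Take disjoint paths labelled $uav$ and $u'av'$, and complete
the two displayed $a$-edges to a block $h$. The end-to-end pairs of both
paths are in $\partial_hf$. They are one-way, since no edge of
$G[\emptyset,h]$ leads from copy 0 to copy 1. The only directed path from
the start of the first path to the end of the second has label $uav'$. So
(O) fails, and Proposition~\ref{prop:hard} applies.
\end{proof}

\end{document}
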